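\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Convention}
\newtheorem{exa}[thm]{Example}

\renewcommand{\vec}[1]{\overline{#1}}
\newcommand{\m}[1]{\mathrm{#1}}
\newcommand{\retr}{\trianglelefteq}
\newcommand{\reds}{\succ^{*}}
\newcommand{\redp}{\succ^{+}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\zone}{\mathrm{zone}}
\newcommand{\dat}{\mathrm{date}}
\newcommand{\down}{{\downarrow}}
\newcommand{\mk}[2]{\langle #1\rangle_{#2}}
\newcommand{\ex}[1]{\lVert #1\rVert}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\allowdisplaybreaks

\begin{document}

\title{Definable Recursive Types in System F}
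\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which recursive types can be defined in pure System F when their
computation rules must hold on open terms, up to $\beta\eta$-conversion. They
are exactly the strictly positive ones.
Every strictly positive data type has an encoding whose primitive recursor
unfolds by $\beta\eta$-reduction, in a number of steps independent of its
arguments. For example, System F has natural numbers for which
$\m{pred}(\m{succ}(x))$ reduces to the variable $x$, and it simulates the
reduction of G\"odel's System T.
Conversely, if $X$ occurs on the left of an arrow in $F(X)$, then $F(U)$ is
never a retract of $U$, even in Curry style and with Mitchell's subtyping.
This proves a conjecture of Sp{\l}awski and Urzyczyn, and solves Problem~17 of
the TLCA list. The proof extends the order of simple types to an ordinal rank
on polymorphic types, which is shown to be monotone under retraction.
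We also refute the conjecture of Regnier and Urzyczyn that mutually embeddable
types are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Polymorphism makes it possible to represent data by pure $\lambda$-terms
\cite{bb}. The usual Church encoding provides iteration, but it handles case
analysis and primitive recursion poorly. Its predecessor needs linear time
\cite{parigot}, and the equation $\m{pred}(\m{succ}(x)) = x$ only holds numeral
by numeral, which Girard, Lafont and Taylor regard as a defect of System F
\cite[Section~11.5]{pat}. The standard remedy is to add recursive types to the
system. Lepigre and Raffalli \cite{lr}, for instance, use the inductive types
of their subtyping system to program with the Scott numerals
$$\mathbb{N}_S = \mu X.\forall Y.(X \to Y) \to Y \to Y,$$
for which they type a constant time predecessor and a recursor.

In this paper, we ask when such an extension is necessary. The least that one
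can expect of a type $U$ representing $\mu X.F(X)$ is a pair of terms
$\m{fold} : F(U) \to U$ and $\m{unfold} : U \to F(U)$ with
$\m{unfold}\,(\m{fold}\,x) =_{\beta\eta} x$. Sp{\l}awski and Urzyczyn \cite{su}
showed that having such terms for all positive $F$ is equivalent to having
recursors, and conjectured in 1999 that System F cannot provide them. The
question is Problem~17 in the TLCA list of open problems \cite{tlca}. We prove
the conjecture, and we find the exact boundary. A data type, given by a list of
constructors, is definable in System F if and only if it is strictly positive
(Theorem~\ref{th:main}).

\subsection*{Exact recursors.}

The positive half of this result covers natural numbers, lists, trees and
Brouwer ordinals. All of them can be encoded so that the equations of their
recursor hold by reduction, on arbitrary open terms (Theorem~\ref{th:rec}). For
natural numbers, we use the following type.
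$$\mathbb{N} = \forall R\,T.\;T \to (T \to R) \to
  \bigl(T \to (\forall Z.(Z \to T) \to (T \to Z) \to R) \to R\bigr) \to R$$
An element of $\mathbb{N}$ is a Church numeral that carries a token of type
$T$, and that allows the type of tokens to be changed at every successor. The
predecessor runs its argument with one extra token. This token identifies the
first successor, at which point the original type of tokens is restored.

For every term $t$, the term $\m{pred}(\m{succ}(t))$ then reduces to $t$ in a
fixed number of steps. Some of these are $\eta$-steps, and some occur under
binders. The bound concerns numerals written with the constructors, rather than
their normal forms.

\subsection*{An ordinal rank for polymorphic types.}

For the negative half, we need a measure that is monotone under retraction and
that grows when a type is placed on the left of an arrow. The order of a simple
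type is such a measure \cite{padovani,ru}. With polymorphism, no integer measure
can work, since a single type may have retracts of every order
(Example~\ref{ex:unbounded}).

We thus use ordinals below $\omega^\omega$. A type is cut into \emph{blocks},
which are its parts that are held together by bound variables. Each block has a
finite depth $d$ measuring the nesting of its quantifiers, and weighs
$\omega^d$. The rank of a type is the largest ordinal sum of weights along a
branch, from the inside out. A block can simulate any number of successive
blocks of smaller depth, and the absorption law of ordinal addition allows for
this. Our main technical result is that a retract of $B$ has rank at most that
of $B$ (Theorem~\ref{th:rank}).

\subsection*{Counting marks modulo two.}

Given a retraction $r\,(s\,x) = x$, we put a mark around $s\,x$ and evaluate the
term on fresh variables. The mark spreads over everything that $r$ and $s$
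exchange. Each fresh variable eventually reaches its place in the
$\eta$-expansion of $x$, enclosed in some marks. It may have gone back and
forth many times, so we only count these marks modulo two. The resulting
parities obey two conservation laws (Lemmas~\ref{lem:children} and
\ref{lem:variables}), which allow us to map the blocks of the retract to those
of $B$.

\subsection*{Curry style and subtyping.}

Each half is proved in its stronger form. The encodings use closed Church style
terms and typed reduction. The impossibility result allows an arbitrary
context, and only assumes that the equation holds once types are erased. It
therefore applies to Curry style System F, and to its extension with subtyping
due to Mitchell \cite{mitchell}, on which \cite{lr} is based.

\subsection*{Applications.}

The recursive types of Mendler \cite{mendler} are not definable in System F, and
neither is the type $\mathbb{N}_S$ (Corollary~\ref{cor:tlca}). Nevertheless, the
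operations on numerals and on streams that are programmed with recursive types
in \cite[Section~6]{lr} have counterparts in System F
(Examples~\ref{ex:nat} and \ref{ex:stream}). We also obtain two types that embed
into each other without being isomorphic (Corollary~\ref{cor:cb}). Regnier and
Urzyczyn had conjectured that this cannot happen
\cite[Conjecture~1.1]{ru}, as a possible route to Problem~17.

\subsection*{Related work.}

The closest results are those of Sp{\l}awski and Urzyczyn \cite{su}. They settle
the problem for $\beta$-conversion alone, by proving that a $\beta$-embedding
cannot decrease the depth of a type. Their undefinable type is
$\mu X.P \to X$, with $P$ a type variable. It is strictly positive, so it becomes
definable with $\eta$, and our encodings cannot do without $\eta$ in general.
Regnier and Urzyczyn \cite{ru} observe that order is not monotone under
polymorphic $\beta\eta$-retractions, and prove that the set of free variables
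is. Retractions of simple types are better understood
\cite{lps,padovani,ru,stirling}. Ordinals appear in the work of Longley
\cite{longley}, who classifies the retractions between simple types with
products over the natural numbers. His ordinals count arguments and factors,
whereas ours measure the nesting of quantifiers.

Efficient destructors for $\lambda$-encoded data have been obtained with
recursive types \cite{parigot,am,stumpfu,lr} and in the dependent type theory of
Cedille \cite{fbs,js}. We know of no earlier encoding of this kind in System F
itself. Under parametricity, the Church encoding of a positive type is an
initial algebra, and thus a fixpoint up to isomorphism \cite{pa}. Parametric
models therefore cannot yield our negative result.

Several of our tools are borrowed. Marks and sealed type names come from work on
syntactic type abstraction and polymorphic casts \cite{gmz,blame}. Following the
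occurrence of a variable that survives reduction is close to the use of
essential occurrences in \cite{ru}. The elimination of quantifiers whose variable
only occurs positively is one of Tiuryn's axioms for bicoercibility
\cite{tiuryn}. Finally, building a recursor from an iterator and a predecessor
is a known device, and a similar one is used in Parigot's recursor as presented
in \cite{lr}.

\section{Retractions and coercions}\label{sec:retr}

In this section, we fix our notation and prove two lemmas that will let us
reason up to erasure. We use the Church style syntax of System F.
$$A,B ::= X \mid A \to B \mid \forall X.A \qquad\qquad
  t,u ::= x \mid \lambda x{:}A.t \mid t\,u \mid \Lambda X.t \mid t\,A$$
We often omit the types of bound variables. We write $\m{id}$ for $\lambda x.x$,
$t \circ u$ for $\lambda x.t\,(u\,x)$ and $\bot$ for $\forall X.X$. A term is
\emph{closed} if it has no free term variable. The relation $(\succ)$ is one
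step of $\beta\eta$-reduction, for either kind of abstraction, in any context.

We write $t \approx u$ when the untyped erasures of $t$ and $u$ are
$\beta\eta$-convertible. We will use subject reduction and strong normalisation
for System F \cite{pat}, and the confluence of untyped $\beta\eta$-reduction
\cite{barendregt}. By confluence, if $y$ and $z$ are variables, then
$t \approx y$ implies that the erasure of $t$ reduces to $y$. Also,
$y\,t_1 \dots t_k \approx z\,u_1 \dots u_l$ implies $y = z$, $k = l$ and
$t_i \approx u_i$ for all $i$.

\begin{nota}
  A \emph{prefix} $Q$ is a finite sequence of quantifiers ``$\forall X$'' and of
  \emph{arguments} ``$A \to$''. Every type can be uniquely written $Q.H$, where
  the \emph{head} $H$ is atomic. A \emph{spine} $\vec{e}$ for $Q$ is a sequence
  with a type for each quantifier and a term for each argument of $Q$. It is
  \emph{generic} if it consists of distinct fresh variables, in which case
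  $\lambda\vec{e}.t$ denotes the corresponding sequence of abstractions. When a
  type $F$ has a distinguished variable $X$, we write $F(A)$ for $F[X := A]$.
\end{nota}

\begin{defi}
  A type $A$ is a \emph{retract} of $B$, written $A \retr B$, if there are terms
  $s : A \to B$ and $r : B \to A$, in some context, such that
  $r\,(s\,x) \approx x$ for a fresh variable $x : A$. We say that $A$
  \emph{embeds} in $B$ if, moreover, $s$ and $r$ are closed and
  $r\,(s\,x) \reds x$. We say that $A$ is \emph{coercible} to $B$, written
  $A \leq B$, if there are a variable $y : A$ and a term $c : B$, in some
  context, such that $c \approx y$.
\end{defi}

The relation $(\retr)$ is exactly retraction in Curry style System F. Allowing
Mitchell's subtyping does not change it, because every term typable with
subtyping is an $\eta$-reduct of a term having the same type without subtyping
\cite{mitchell}.

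\begin{defi}
  A type is \emph{reduced} if, in each of its subformulas $\forall X.C$ other
  than $\bot$, the variable $X$ has a negative occurrence in $C$. We define
  $A^\circ$ by $X^\circ = X$, $(A \to B)^\circ = A^\circ \to B^\circ$ and
  $$(\forall X.A)^\circ = \begin{cases}
      \forall X.A^\circ & \text{if $X$ has a negative occurrence in $A^\circ$,}\\
      A^\circ[X := \bot] & \text{otherwise.}
    \end{cases}$$
\end{defi}

An easy induction shows that $A^\circ$ is reduced and that
$F(U)^\circ = F^\circ(U^\circ)$. A quantifier $\forall X.C$ is \emph{vacuous} if
$X$ is not free in $C$. Reduced types have no such quantifier. The fragment of
System F without vacuous quantifiers is closed under substitution and
$\beta$-reduction, and we call it the \emph{proper fragment}.

\begin{lem}\label{lem:reduce}
  If $A \retr B$, then $A^\circ \retr B^\circ$ holds in the proper fragment.
\end{lem}
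\begin{proof}
  We always have $\forall X.C \leq C[X := \bot]$. If $X$ has no negative
  occurrence in $C$, the converse holds too: we abstract over $X$,
  $\eta$-expand, and instantiate the substituted occurrences of $\bot$ with $X$.
  These coercions have no free term variable other than their argument, so they
  can be lifted through arrows and quantifiers by $\eta$-expansion. By
  induction, $C \leq C^\circ \leq C$ for every $C$, and composing gives
  $A^\circ \retr B^\circ$. We then delete all vacuous quantifiers, along with
  the type abstractions and applications that introduce and eliminate them. This
  commutes with substitution, and hence preserves typing. It changes neither
  the erasures nor the types $A^\circ$ and $B^\circ$.
\end{proof}

\begin{lem}\label{lem:rigid}
  Let $\theta$ and $\theta'$ be substitutions such that $A\theta \leq A\theta'$
  in the proper fragment. If $X$ has a positive occurrence in $A$ and
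  $\theta(X)$ is a variable, or if $X$ has a negative occurrence in $A$ and
  $\theta'(X)$ is a variable, then $\theta(X) = \theta'(X)$.
\end{lem}
\begin{proof}
  We reason by induction on $A = Q.H$. Let $A_1,\dots,A_k$ be the arguments of
  $Q$, whose bound variables are taken fresh, and let $y : A\theta$ and
  $c : A\theta'$ satisfy $c \approx y$. We apply $c$ to a generic spine for the
  whole prefix of $A\theta'$, in which the variables bound in $Q$ stand for
  themselves. Its term variables are $z_1,\dots,z_{k'}$, with $k' \geq k$. The
  $\beta$-normal form of the result has an atomic type, so it is not an
  abstraction. It is thus of the form $y\,\vec{e}$, with exactly $k'$ term
  arguments $u_i \approx z_i$.

  The sequence $\vec{e}$ starts with a spine for $Q$. We extend $\theta$ to the
  variables bound in $Q$ using the types of this spine, and $\theta'$ using the
  identity. For $i \leq k$ we get $z_i : A_i\theta'$ and $u_i : A_i\theta$,
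  hence $A_i\theta' \leq A_i\theta$. The induction hypothesis then covers the
  occurrences of $X$ in the arguments.

  In the remaining case, $H = X$ and $\theta(X)$ is a variable. Then $\vec{e}$ is
  exactly a spine for $Q$, so $k' = k$ and $y\,\vec{e}$ has type $\theta(X)$. As
  $\theta'(X)$ has no argument and no vacuous quantifier, it is a variable or
  $\bot$. If it were $\bot$, the type of $y\,\vec{e}$ would be a fresh variable.
  It is thus a variable, and it is the type of $y\,\vec{e}$.
\end{proof}

\section{Exact recursors for strictly positive types}\label{sec:pos}

We now give the encoding of data types. It is built in three stages: the
constructors, the selectors that return their recursive arguments, and the
recursor.

\begin{defi}
  A \emph{signature} is a finite list $\vec{F}_1,\dots,\vec{F}_N$, where each
  $\vec{F}_l$ is a finite list of types $F_{l,m}$ with a distinguished variable
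  $X$. It describes $N$ constructors of types $\vec{F}_l(X) \to X$, where arrows
  are curried. A type is \emph{strictly positive} if $X$ does not occur on the
  left of an arrow in it. A signature is strictly positive if all the $F_{l,m}$
  are.
\end{defi}

\begin{nota}
  A strictly positive type $F$ is either \emph{constant} (it does not contain
  $X$) or \emph{recursive} (it is $Q.X$, with $X$ not in $Q$). If $\varphi$ is a
  term with a hole, we let $F[\varphi](x)$ be $x$ in the first case and
  $\lambda\vec{e}.\varphi(x\,\vec{e})$ in the second, where $\vec{e}$ is a
  generic spine for $Q$. This notation is extended to lists componentwise. Two
  facts will be used silently. We have
  $F[\varphi](F[\psi](x)) \reds F[\varphi(\psi(-))](x)$, and if
  $\varphi(y) \reds y$ for a fresh variable $y$, then $F[\varphi](x) \reds x$.
\end{nota}

For the rest of the section, we fix a strictly positive signature.

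\begin{defi}\label{def:enc}
  The type $U$ encoding the signature is defined as follows.
  \begin{align*}
    \m{E}(R,T) &= \forall Z.(Z \to T) \to (T \to Z) \to R\\
    \m{G}_l(R,T) &= T \to \vec{F}_l(\m{E}(R,T)) \to R\\
    U &= \forall R\,T.\;T \to \m{G}_1(R,T) \to \dots \to \m{G}_N(R,T) \to R
  \end{align*}
  Given $i : Z \to T$ and $j : T \to Z$, we transport $k : \m{E}(R,Z)$ and
  $g : \m{G}_l(R,T)$ using the following terms.
  \begin{align*}
    \m{up}_{i,j}(k) &= \Lambda Z'.\lambda i'\,j'.\,k\,Z'\,(j \circ i')\,(j' \circ i)
      &&: \m{E}(R,T)\\
    \m{tr}_{i,j}(g) &= \lambda z\,\vec{k}.\,g\,(i\,z)\,\vec{F}_l[\m{up}_{i,j}](\vec{k})
      &&: \m{G}_l(R,Z)
  \end{align*}
  For $u : U$ and $\vec{x} : \vec{F}_l(U)$, we then define
  \begin{align*}
    \m{next}_{t,\vec{g}}(u) &= \Lambda Z.\lambda i\,j.\,u\,R\,Z\,(j\,t)\,
      \m{tr}_{i,j}(g_1) \dots \m{tr}_{i,j}(g_N) &&: \m{E}(R,T)\\
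    \m{con}_l(\vec{x}) &= \Lambda R\,T.\lambda t\,\vec{g}.\,
      g_l\,t\,\vec{F}_l[\m{next}_{t,\vec{g}}](\vec{x}) &&: U.
  \end{align*}
\end{defi}

Intuitively, a constructor shows its current token $t$ to the handler $g_l$.
Before a recursive argument is run, the handler may replace the type of tokens
by any type $Z$, provided that it supplies conversions in both directions.

\begin{lem}\label{lem:tr}
  We have $\m{tr}_{\m{id},\m{id}}(g) \reds g$. Moreover, if $j\,(i\,z) \reds z$
  for a fresh variable $z$, then $\m{tr}_{i,j}(\m{tr}_{j,i}(g)) \reds g$.
\end{lem}
\begin{proof}
  The first claim follows from $\m{up}_{\m{id},\m{id}}(k) \reds k$. For the
  second, we compute
  $$\m{up}_{j,i}(\m{up}_{i,j}(k)) \reds
    \Lambda Z'.\lambda i'\,j'.\,k\,Z'\,(\lambda z.j\,(i\,(i'\,z)))\,
    (\lambda z.j'\,(j\,(i\,z))) \reds k.$$
  Therefore $\m{tr}_{i,j}(\m{tr}_{j,i}(g)) \reds
  \lambda z\,\vec{k}.\,g\,(j\,(i\,z))\,\vec{k} \reds g$.
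\end{proof}

\begin{defi}
  Let $T^+ = \forall Y.Y \to (T \to Y) \to Y$. Given $t : T$, we use the terms
  \begin{align*}
    \m{none} &= \Lambda Y.\lambda a\,b.a &&: T^+\\
    \m{some} &= \lambda z.\Lambda Y.\lambda a\,b.b\,z &&: T \to T^+\\
    \m{get} &= \lambda w.w\,T\,t\,\m{id} &&: T^+ \to T.
  \end{align*}
  If $F_{l,m} = Q.X$ is recursive and $v : U$, we define the \emph{selector}
  $$\m{sel}_{l,m}(v) = \lambda\vec{e}.\Lambda R\,T.\lambda t\,\vec{g}.\,
    v\,R\,T^+\,\m{none}\,g'_1 \dots g'_N \;:\; F_{l,m}(U).$$
  Here, $\vec{e}$ is a generic spine for $Q$, we take
  $g'_n = \m{tr}_{\m{get},\m{some}}(g_n)$ for $n \neq l$, and
  $$g'_l = \lambda w\,\vec{k}.\,w\,R\,(k_m\,\vec{e}\,T\,\m{some}\,\m{get})\,
    (\lambda y.\,\m{tr}_{\m{get},\m{some}}(g_l)\,w\,\vec{k}).$$
\end{defi}

\begin{lem}\label{lem:sel}
  We have $\m{sel}_{l,m}(\m{con}_l(\vec{x})) \reds x_m$.
\end{lem}
\begin{proof}
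  Note that $\m{get}\,\m{none} \reds t$ and $\m{get}\,(\m{some}\,z) \reds z$. For
  $n \neq l$, Lemma~\ref{lem:tr} gives
  $\m{tr}_{\m{some},\m{get}}(g'_n) \reds g_n$. This also holds for $n = l$.
  Indeed, in $\m{tr}_{\m{some},\m{get}}(g'_l)$ the first argument of $g'_l$ is
  $\m{some}\,z$, so this term reduces to
  $\m{tr}_{\m{some},\m{get}}(\m{tr}_{\m{get},\m{some}}(g_l))$. The body of the
  selector thus reduces as follows.
  \begin{align*}
    \m{con}_l(\vec{x})\,R\,T^+\,\m{none}\,\vec{g'}
    &\reds g'_l\,\m{none}\,\vec{F}_l[\m{next}_{\m{none},\vec{g'}}](\vec{x})\\
    &\reds \m{next}_{\m{none},\vec{g'}}(x_m\,\vec{e})\,T\,\m{some}\,\m{get}\\
    &\reds x_m\,\vec{e}\,R\,T\,(\m{get}\,\m{none})\,
      \m{tr}_{\m{some},\m{get}}(g'_1) \dots \m{tr}_{\m{some},\m{get}}(g'_N)\\
    &\reds x_m\,\vec{e}\,R\,T\,t\,\vec{g}
  \end{align*}
  The outer abstractions are then removed by $\eta$-reduction.
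\end{proof}

\begin{thm}\label{th:rec}
  For every type $C$, there is a term $\m{rec}(\vec{h},u) : C$, whose free term
  variables are $u : U$ and $h_l : \vec{F}_l(U) \to \vec{F}_l(C) \to C$ for
  $1 \leq l \leq N$, such that
  $$\m{rec}(\vec{h},\m{con}_l(\vec{x})) \;\redp\;
    h_l\;\vec{x}\;\vec{F}_l[\m{rec}(\vec{h},-)](\vec{x}).$$
  This holds for all terms $\vec{h}$ and $\vec{x}$, in a number of steps that
  only depends on the signature and on $l$.
\end{thm}
\begin{proof}
  Let $R = U \to C$, $T = \forall Y.Y \to Y$ and $t = \Lambda Y.\m{id}$. We
  define
  $$\m{rec}(\vec{h},u) = u\,R\,T\,t\,\vec{g}\,u
    \qquad\text{with}\qquad
    g_l = \lambda z\,\vec{k}\,v.\,h_l\,\vec{a}\,\vec{b} \;:\; \m{G}_l(R,T).$$
  If $F_{l,m}$ is constant, we take $a_m = b_m = k_m$. Otherwise, we take
  $$a_m = \m{sel}_{l,m}(v), \qquad
    b_m = \lambda\vec{e}.\,k_m\,\vec{e}\,T\,\m{id}\,\m{id}\,
      (\m{sel}_{l,m}(v)\,\vec{e}).$$
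  The term $\m{rec}(\vec{h},\m{con}_l(\vec{x}))$ reduces, in at least one step,
  to $h_l\,\vec{a}\,\vec{b}$ in which $v$ is replaced by $\m{con}_l(\vec{x})$
  and $k_m$ by $F_{l,m}[\m{next}_{t,\vec{g}}](x_m)$. In the constant case, both
  $a_m$ and $b_m$ become $x_m$. In the recursive case, Lemmas~\ref{lem:sel} and
  \ref{lem:tr} show that $a_m$ reduces to $x_m$, and that $b_m$ reduces to
  $$\lambda\vec{e}.\,\m{next}_{t,\vec{g}}(x_m\,\vec{e})\,T\,\m{id}\,\m{id}\,
      (x_m\,\vec{e})
    \;\reds\; \lambda\vec{e}.\,x_m\,\vec{e}\,R\,T\,t\,\vec{g}\,(x_m\,\vec{e})
    \;=\; \lambda\vec{e}.\,\m{rec}(\vec{h},x_m\,\vec{e}).$$
  This reduction can be performed with variables for $C$, $\vec{h}$ and
  $\vec{x}$. The same steps then apply to every instance.
\end{proof}

\begin{exa}\label{ex:nat}\textbf{Natural numbers.}
  For the signature $\vec{F}_1 = ()$ and $\vec{F}_2 = (X)$, the type $U$ is the
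  type $\mathbb{N}$ of the introduction. After erasure and some simplification,
  the constructors and the selector read as follows.
  \begin{align*}
    \m{zero} &= \lambda t\,f\,g.\,f\,t\\
    \m{succ}(x) &= \lambda t\,f\,g.\,g\,t\,\bigl(\lambda i\,j.\,x\,(j\,t)\,
      (f \circ i)\,(\lambda z\,k.\,g\,(i\,z)\,\m{up}_{i,j}(k))\bigr)\\
    \m{pred}(v) &= \lambda t\,f\,g.\,v\,\m{none}\,(f \circ \m{get})\,
      \bigl(\lambda w\,k.\,w\,(k\,\m{some}\,\m{get})\,
      (\lambda y.\,g\,(\m{get}\,w)\,\m{up}_{\m{get},\m{some}}(k))\bigr)
  \end{align*}
  We have $\m{pred}(\m{zero}) \reds \m{zero}$ and
  $\m{pred}(\m{succ}(x)) \reds x$. Theorem~\ref{th:rec} gives
  $$\m{rec}(a,h,\m{zero}) \redp a, \qquad
    \m{rec}(a,h,\m{succ}(x)) \redp h\,x\,\m{rec}(a,h,x).$$
  These are the rules of G\"odel's System T, with the successor and the recursor
  seen as term formers. Replacing these by their definitions thus translates
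  System T into System F, and maps each reduction step to a non-empty reduction.
\end{exa}

\begin{exa}\label{ex:stream}\textbf{Streams.}
  Let $S = \forall Y.(\forall Z.Z \to (Z \to A) \to (Z \to Z) \to Y) \to Y$ be
  the usual encoding of streams by an existential type. We take the signature
  $\vec{F}_1 = (A,X)$ and $\vec{F}_2 = (S)$, and we let
  $\m{cons}(a,u) = \m{con}_1(a,u)$ and
  $\m{coiter}(z,f,n) = \m{con}_2(\Lambda Y.\lambda k.k\,Z\,z\,f\,n)$. The head
  and the tail are defined by cases with $\m{rec}$, opening the existential type
  in the second case. They satisfy the following rules.
  \begin{align*}
    \m{hd}(\m{cons}(a,u)) &\reds a & \m{hd}(\m{coiter}(z,f,n)) &\reds f\,z\\
    \m{tl}(\m{cons}(a,u)) &\reds u &
    \m{tl}(\m{coiter}(z,f,n)) &\reds \m{coiter}(n\,z,f,n)
  \end{align*}
\end{exa}

\section{The rank of a type}\label{sec:rank}

We now turn to the negative result, starting with the definition of the rank.
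The definitions are given for abstract trees with binders, since they will be
applied both to types and to the traces of Section~\ref{sec:marked}.

\begin{defi}
  A \emph{scope tree} is a finite rooted tree with a set of \emph{variables},
  each of which is \emph{bound} at one node and \emph{mentioned} by some nodes.
  If a node $b$ mentions $X$, we require that $X$ be bound at a proper ancestor
  $a$ of $b$, and be mentioned by all the nodes strictly between $a$ and $b$.
  The \emph{level} of a node is its distance to the root. We write
  $a \sqsubseteq b$ if $a$ is $b$ or one of its ancestors.
\end{defi}

\begin{defi}
  Let $A$ be a type whose bound variables are distinct and fresh. The nodes $a$
  of its scope tree are labelled with types $A_a$. The root is labelled with $A$,
  and if $A_a = Q.H$, then $a$ has one child for each argument of $Q$. The
  variables bound at $a$ are those quantified in $Q$. A node $b$ mentions the
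  bound variables of $A$ that are free in $A_b$. The free variables of $A$ are
  ignored.
\end{defi}

\begin{defi}
  Let $\calX$ be a set of variables in a scope tree. Two nodes are
  \emph{$\calX$-linked} if they mention a common variable of $\calX$. The
  connected components for this relation are the \emph{$\calX$-components}.

  Let $b$ be a node with parent $a$. Its \emph{zone}, written $\zone(b)$, is its
  component for the set of all the variables bound at $a$ or at descendants of
  $a$. The zone consists of proper descendants of $a$. Those that are children of
  $a$ are its \emph{top} nodes, and the others are its \emph{inner} nodes. The
  node $b$ is \emph{active} if it mentions a variable bound at $a$. Its
  \emph{depth} is $d(b) = 0$ if it is not active, and otherwise
  $$d(b) = 1 + \max\{d(b') \mid b' \text{ is an inner node of } \zone(b)\},$$
  where $\max\emptyset = 0$.
\end{defi}

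The zone of an inactive node is a singleton. Hence, all the top nodes of a zone
have the same zone and the same depth, and its inner nodes have a smaller depth.

\begin{lem}\label{lem:zone}
  Let $b$ be a node with parent $a$.
  \begin{enumerate}
    \item If $b$ has minimal level in its $\calX$-component $K$, then
      $K \subseteq \zone(b)$, and every variable of $\calX$ mentioned by $b$ is
      bound at $a$.
    \item The parent of an inner node of $\zone(b)$ belongs to $\zone(b)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), suppose that a node of $K \cap \zone(b)$ mentions a variable of
  $\calX$ that is bound at a proper ancestor of $a$. Then $a$ mentions it too,
  so $a \in K$, which contradicts minimality. This gives the second claim. It
  also shows that no $\calX$-link leaves $K \cap \zone(b)$, which gives the first.

  For (2), let $b'$ be an inner node with parent $a'$. As $b$ is not a proper
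  descendant of $a'$, a path of links from $b'$ to $b$ in the zone must leave
  the set of the proper descendants of $a'$. The variable used at this point is
  bound at a proper ancestor of $a'$. It is thus mentioned by $a'$, and so
  $a' \in \zone(b)$.
\end{proof}

\begin{defi}
  A \emph{block} is a component for the set of all the variables. The root forms
  a block by itself. By Lemma~\ref{lem:zone}(1), every other block $K$ is the
  zone of any of its nodes $b$ of minimal level, and we let $d(K) = d(b)$. We say
  that $K$ is a \emph{child} of the block containing the parent of $b$. The
  blocks then form a tree, and $\down K$ denotes the union of $K$ and of its
  descendants in this tree.
\end{defi}

By Lemma~\ref{lem:zone}(2), a child of a node of $K$ is either an inner node of
$K$ or a top node of a child of $K$. Consequently, if $K$ is not the root block,
then $\down K$ consists of the top nodes of $K$ and of all their descendants.

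\begin{defi}
  A \emph{branch} is a possibly empty sequence $K_1,\dots,K_m$ of blocks other
  than the root block, in which each $K_{j+1}$ is a child of $K_j$. Its
  \emph{weight} is the ordinal sum
  $$\omega^{d(K_m)} + \dots + \omega^{d(K_2)} + \omega^{d(K_1)}.$$
  For a type $A$, we let $\rho(A) < \omega^\omega$ be the largest weight of a
  branch in its scope tree. The \emph{rank} of $A$ is $\rank(A) = \rho(A^\circ)$.
\end{defi}

\begin{lem}\label{lem:grow}
  If $X$ occurs on the left of an arrow in $F$, then $\rank(F(U)) > \rank(U)$ for
  every type $U$.
\end{lem}
\begin{proof}
  The variable $X$ still occurs on the left of an arrow in $F^\circ$, so it is
  the head of some node $a$ other than the root. In the tree of
  $F(U)^\circ = F^\circ(U^\circ)$, a copy of the tree of $U^\circ$ is grafted on
  $a$, its root being identified with $a$. The other nodes of this copy share no
  variable with the rest of the tree. They thus form the same blocks as in
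  $U^\circ$, with the same depths. A branch of maximal weight in $U^\circ$ is
  empty or starts with a child of the root block, so it can be preceded by the
  block of $a$. This adds a non-zero ordinal on the right of its weight.
\end{proof}

\begin{exa}
  In a type without quantifiers, every block is a single node of depth $0$, and
  the rank is the usual order. The Church numerals have rank $\omega$, and the
  type $\mathbb{N}$ of Example~\ref{ex:nat} has rank $\omega^2$. If $P$ is a
  variable, then $\rank(A \to P) = \rank(A) + 1$.
\end{exa}

\begin{exa}\label{ex:unbounded}
  Infinite ranks cannot be avoided. Let $D(X) = (X \to P) \to P$, which acts on
  functions in the usual way. We claim that every type $D^k(P)$ embeds in the
  type $W = \forall Y.(P \to Y) \to (D(Y) \to Y) \to Y$, whose rank is $\omega$.
  Given $l : P \to Y$ and $n : D(Y) \to Y$, let $s_0 = l$ and
  $s_{j+1} = n \circ D(s_j)$. We send $x : D^k(P)$ to
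  $\Lambda Y.\lambda l\,n.s_k\,x$. Now let
  $\iota_j = D^j(\lambda a\,f.f\,a)$ and $\varpi_j = D^j(\lambda y.y\,\m{id})$,
  which make $D^j(P)$ a retract of $D^{j+1}(P)$. To recover $x$, we take
  $Y = D^k(P)$, $l = \iota_{k-1} \circ \dots \circ \iota_0$ and $n = \varpi_k$.
  By induction on $j \leq k$, the term $s_j$ is then convertible to
  $\iota_{k-1} \circ \dots \circ \iota_j$, and so $s_k$ is the identity.
\end{exa}

\section{Marked reduction}\label{sec:marked}

In this section and the next, we fix a retraction $s : A \to B$ and
$r : B \to A$ in the proper fragment, with $A$ reduced and
$r\,(s\,x) \approx x$. We will record the interaction between $r$ and $s$ as a
scope tree. To this end, the calculus is extended with marks that separate the
code of $r$ (side $0$) from the code of $s$ (side $1$).

Evaluation will never go under a binder. The free term and type variables of the
term being evaluated, and of its context, are called \emph{global}. A subterm or
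a type is global if all its free variables are.

\begin{defi}
  We use three kinds of objects, which are created during evaluation.
  \begin{itemize}
    \item A \emph{name} $V$ is a new atomic type. It has an \emph{owner} in
      $\{0,1\}$ and a \emph{definition} $\delta(V)$, which is a global type that
      may contain earlier names. Given a type $C$, we write $C^i$ for the result
      of replacing in $C$, once, each name owned by $i$ with its definition.
    \item A \emph{port} $g$ has a \emph{side} $i \in \{0,1\}$ and a type $C_g$.
      If $t : C_g^{1-i}$ is a global term, then the \emph{port mark} $\mk{t}{g}$
      is a term of type $C_g^i$.
    \item A \emph{call} $\kappa$ has a side $i$ and an atomic type $H_\kappa$. If
      $M : H_\kappa^{1-i}$, then the \emph{return mark} $[M]_\kappa$ has type
      $H_\kappa^i$.
  \end{itemize}
  Terms $t$, $u$ may contain names and port marks, but no return marks. A
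  \emph{state} $M$ is a well-typed expression $\calH[t]$, where $\calH$ is a
  \emph{head context}.
  $$\calH ::= \square \mid \calH\,u \mid \calH\,T \mid [\calH]_\kappa$$
  The \emph{expansion} $\ex{-}$ deletes all marks and unfolds all names
  recursively. It maps states to well-typed terms of System F. We extend
  $(\approx)$ to states through their expansions.
\end{defi}

If $H_\kappa$ is a name $V$, the return mark either \emph{seals} (it takes
$\delta(V)$ to $V$) or \emph{unseals} (it takes $V$ to $\delta(V)$). If
$H_\kappa$ is a variable, the mark does not change the type.

\begin{defi}
  States are evaluated by applying the following steps in a head context.
  \begin{align*}
    (\lambda y.t)\,u &\mapsto t[y := u] &
    [[M]_{\kappa'}]_\kappa &\mapsto M
      \quad\text{if $\kappa'$ seals and $\kappa$ unseals}\\
    (\Lambda Y.t)\,T &\mapsto t[Y := T] &
    \mk{t}{g}\,\vec{e} &\mapsto [t\,\vec{e'}]_\kappa
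  \end{align*}
  The steps on the left are \emph{$\beta$-steps}, and the first step on the right
  is a \emph{cancellation}. The last step \emph{calls} the port $g$. It applies
  when $C_g = Q.H$ and $\vec{e}$ is a spine for $Q$, which may be empty. Let $i$
  be the side of $g$, and let $\vec{Y}$ be the variables bound in $Q$. The spine
  $\vec{e'}$ and the call $\kappa$ are obtained as follows.
  \begin{itemize}
    \item Each type $T$ of $\vec{e}$ is replaced by a new name with owner $i$ and
      definition $T$. We write $\vec{V}$ for these names.
    \item Each term $u$ of $\vec{e}$, corresponding to an argument $C$ of $Q$, is
      replaced by $\mk{u}{g'}$. Here, $g'$ is a new port with side $1-i$ and type
      $C[\vec{Y} := \vec{V}]$.
    \item The call $\kappa$ is new. Its side is $i$ and
      $H_\kappa = H[\vec{Y} := \vec{V}]$.
  \end{itemize}
  We say that these names and ports are \emph{created} by $\kappa$.
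\end{defi}

The types and terms of $\vec{e}$ are global, since a head context has no binder.
As the contents of a port mark are global, they are never affected by
substitution. A port mark can only be copied, discarded or called.

\begin{lem}\label{lem:eval}
  Evaluation preserves types. A state whose type expands to a variable evaluates
  to a state $\calH[y\,\vec{e}]$, where $y$ is a global variable and $\vec{e}$ is
  a spine for the prefix of its type.
\end{lem}
\begin{proof}
  Type preservation only needs to be checked for calls. Let $\vec{T}$ be the
  types of the spine, let $C$ be an argument or the head of $C_g$, and let
  $C' = C[\vec{Y} := \vec{V}]$. We have ${C'}^{i} = C^i[\vec{Y} := \vec{T}]$ and
  ${C'}^{1-i} = C^{1-i}[\vec{Y} := \vec{V}]$, which is what the new marks require.

  A $\beta$-step on $M$ is a $\beta$-step on $\ex{M}$, and the other steps do not
  change $\ex{M}$. By strong normalisation, there are finitely many
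  $\beta$-steps. Consider the path that starts at the root of $M$ and goes
  through marks and through the functions of applications. A call turns a port
  mark of this path into a return mark, and a cancellation removes two return
  marks from it. Evaluation therefore terminates.

  We write the final state $\calH_0[t]$, where $t$ is a variable, an abstraction
  or a port mark. We claim that every expression of non-atomic type on the path
  from the root to $t$ is applied to an argument. Otherwise, it is directly under
  a return mark, which must seal. The type of a seal is a name, so a seal is not
  applied, and it is not under an unseal since no cancellation is possible. It is
  thus the whole state, or it is directly under another seal. In the end, the
  type of the state has the same expansion as a non-atomic type, which
  contradicts the hypothesis.

  By the claim, an abstraction or a port mark in position $t$ would allow another
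  step. Hence $t$ is a variable, and it is applied to a full spine.
\end{proof}

We now compute the $\eta$-expansion of $x$, one node of $A$ at a time. For each
node $a$, we construct a global variable $f_a$, a term $c_a$, and substitutions
$\theta_a$ and $\theta'_a$ on the variables bound at the proper ancestors of $a$.
For each bound variable $X$ of $A$, we also construct a type $\widetilde{X}$. The
following invariants will hold.
\begin{enumerate}
  \item[(I1)] We have $f_a : A_a\theta_a$, $c_a : A_a\theta'_a$ and
    $c_a \approx f_a$.
  \item[(I2)] For $X$ in their domain, one of $\theta_a(X)$ and $\theta'_a(X)$ is
    $X$, and the other is $\widetilde{X}$.
  \item[(I3)] If some node mentions $X$, then $\ex{\widetilde{X}} = X$.
\end{enumerate}

\begin{defi}\label{def:phase}
  At the root $a$ of $A$, we take $f_a = x$ and $c_a = r\,\mk{s\,x}{g_0}$, where
  the \emph{root port} $g_0$ has side $0$ and type $B$.

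  Once $f_a$ and $c_a$ are defined, with $A_a = Q.H$, we perform \emph{phase $a$}.
  We apply $c_a$ to the generic spine for $Q\theta'_a$ made of the variables bound
  at $a$ and of a new variable $f_b$ for each child $b$ of $a$. All these
  variables become global. We evaluate the result to a state
  $\calH[f_a\,\vec{e}]$, where $\vec{e}$ is a spine for $Q$. The type of
  $\vec{e}$ in the position of $X$ is $\widetilde{X}$, and the term of $\vec{e}$
  in the position of $b$ is $c_b$. On the variables bound at $a$, we extend
  $\theta'_a$ by the identity to get $\theta_b$, and we extend $\theta_a$ by
  $X \mapsto \widetilde{X}$ to get $\theta'_b$.
\end{defi}

\begin{lem}
  The phases are well defined, and the invariants hold.
\end{lem}
\begin{proof}
  The initial state of phase $a$ has type $H\theta'_a$. The head $H$ is free in
  $A$, bound at $a$, or mentioned by $a$. By (I2) and (I3), this type expands to a
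  variable, so Lemma~\ref{lem:eval} applies. By (I1), the erasure of the state is
  convertible to $f_a$ applied to the $f_b$. The final state thus has the
  required form, and $c_b \approx f_b$. This gives (I1) and (I2) for the children
  of $a$.

  Let $X$ be bound at $a$ and mentioned by some node. As $A$ is reduced, $X$ has
  a negative occurrence in its scope, that is, a positive occurrence in $A_b$ for
  some child $b$. Taking expansions in (I1) gives a coercion in the proper
  fragment. Since $\theta_b(X) = X$, Lemma~\ref{lem:rigid} yields
  $\ex{\widetilde{X}} = X$.
\end{proof}

\begin{defi}
  The \emph{trace} $\calP$ is the following scope tree. Its nodes are the ports
  of all the phases, with root $g_0$. The children of $g$ are the ports created
  by the calls of $g$, and the variables bound at $g$ are the names created by
  these calls. A port $g$ mentions the names that occur in $C_g$. The names,
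  ports and calls that originate in phase $a$ have \emph{date} $a$.
\end{defi}

This is indeed a scope tree, since a name occurring in the type of a new port
either is new or occurs in the type of the port that was called.

\begin{lem}\label{lem:dates}
  Dates have the following properties.
  \begin{enumerate}
    \item If $X$ is bound at the node $n$ of $A$ and is free in $\ex{V}$, then
      $n \sqsubseteq \dat(V)$.
    \item If $g$ mentions $V$, then $\dat(V) \sqsubseteq \dat(g)$.
    \item If $h \in \zone(g)$, then $\dat(g) \sqsubseteq \dat(h)$, with equality
      if $h$ is a top node.
    \item If $b$ is a child of $n$ in $A$, the ports of the marks enclosing an
      occurrence of $f_b$ in $c_b$ have date $n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Everything that occurs in phase $a$ was present at the start, or comes from a
  phase $n \sqsubseteq a$. This gives (1) and (2), and shows that dates do not
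  decrease when going down in $\calP$. A name is only mentioned by ports that are
  created along with it, and by their descendants. Hence, $\zone(g)$ only
  contains ports created by the same call as $g$, and descendants of such ports.
  This gives (3). Finally, the marks present at the start of phase $n$ do not
  contain $f_b$, and their contents never change, which gives (4).
\end{proof}

\begin{lem}\label{lem:proj}
  There is a map $\pi$ from ports to nodes of $B$ that preserves the root and the
  child relation, that maps each block into a block, and such that
  $d(g) \leq d(\pi(g))$ for all $g \neq g_0$.
\end{lem}
\begin{proof}
  If $g'$ is created for the $k$-th argument in a call of $g$, we let $\pi(g')$ be
  the $k$-th child of $\pi(g)$. Then $C_g$ is the type $B_{\pi(g)}$, in which the
  variables mentioned by $\pi(g)$ have been replaced by names. A name bound at
  $h$ always replaces the same variable, which is bound at $\pi(h)$. Thus, $\pi$
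  maps blocks into blocks, active ports to active nodes, and $\zone(g)$ into
  $\zone(\pi(g))$. As it preserves levels, it maps inner nodes to inner nodes.
  The inequality follows by induction from the leaves.
\end{proof}

\section{Parity and monotonicity of the rank}\label{sec:parity}

We will now compare the blocks of $A$ with those of the trace. The term $c_a$ may
contain several occurrences of $f_a$, but only one of them matters. Indeed, the
erasure of $c_a$ reduces to $f_a$. If we rename the occurrences of $f_a$ apart,
the same reduction leads to one of the new variables, which is unique by
confluence.

\begin{defi}
  The corresponding occurrence of $f_a$ in $c_a$ is called \emph{principal}. Given
  a set of ports $S$, the \emph{parity} $p_S(a) \in \mathbb{Z}/2\mathbb{Z}$ is the
  number of marks that enclose this occurrence and whose port is in $S$.
\end{defi}

Parity is additive: if $S$ is a disjoint union of sets $S_k$, then $p_S(a)$ is
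the sum of the $p_{S_k}(a)$. Our first conservation law relates a node to its
children.

\begin{lem}\label{lem:children}
  Let $b$ be a child of $a$ in $A$, and let $J$ be a block of $\calP$. If $J$ is
  the root block, or if its top ports do not have date $a$, then
  $p_{\down J}(b) = p_{\down J}(a)$.
\end{lem}
\begin{proof}
  We colour red the ports of $\down J$, their calls, and the corresponding marks.
  No top port of $J$ is created in phase $a$. Hence, in this phase, all the marks
  produced by a call have the colour of the mark that is called.

  Two marks that are cancelled in phase $a$ also have the same colour. Indeed,
  their calls have date $a$, and the same name $V$ as their type. Each of them is
  either the call $\kappa$ that created $V$, or a call of a port mentioning $V$.
  The ports mentioning $V$ lie in a single block, so they have the same colour.
  If there are any, one of them is created by $\kappa$. Their colour is thus that
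  of $\kappa$ whenever $\kappa$ has date $a$.

  It follows that, modulo two, the number of red marks enclosing an occurrence of
  a global term variable is inherited by its residuals during phase $a$. In a
  $\beta$-step, no mark separates the bound variable from its binder, since the
  contents of marks are global. A call replaces the mark around the function by
  one of the same colour, and puts two marks of this colour around each argument.
  A cancellation removes two marks of the same colour.

  In the final state $\calH[f_a\,\vec{e}]$, the head variable is a residual of the
  principal occurrence of $f_a$, as we see by renaming the occurrences apart. The
  hole of $\calH$ is thus enclosed in $p_{\down J}(a)$ red marks, modulo two. The
  only occurrence of $f_b$ in the initial state is enclosed in no mark. Counting
  the red marks around its principal occurrence in the final state, we get
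  $p_{\down J}(a) + p_{\down J}(b) = 0$.
\end{proof}

Our second conservation law relates the nodes that mention a common variable.
It rests on the fact that a name cannot hide a variable that is more recent than
itself.

\begin{defi}
  Let $n$ be a node of $A$. An \emph{$n$-name} is a name $V$ with
  $n \sqsubseteq \dat(V)$. An \emph{$n$-component} is a component of $\calP$ for
  the set of the $n$-names.
\end{defi}

Every block of $\calP$ is a union of $n$-components. If $n \sqsubseteq n'$, then
every $n$-component is a union of $n'$-components.

\begin{lem}\label{lem:variables}
  Let $S$ be an $n$-component, and let $X$ be bound at $n$ or at one of its
  descendants. The parity $p_S(a)$ is the same for all the nodes $a$ that mention
  $X$. It is $0$ if no port of $S$ mentions an $n$-name. In particular, if $b$ is
  a child of $n$, then $p_S$ is constant on $\zone(b)$.
\end{lem}
\begin{proof}
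  We make two copies of $X$, and let the marks of $S$ exchange them. We introduce
  a new type variable $X'$, and a new term variable $y'$ for every global term
  variable $y$. Let $\tau$ be the renaming of free variables that exchanges $X$
  with $X'$, and each $y$ with $y'$. Let $\calV$ be the set of the $n$-names
  mentioned by the ports of $S$. We translate types and terms into the proper
  fragment of System F as follows, all the other cases being homomorphic.
  $$V^* = \begin{cases}
      \tau(\delta(V)^*) & \text{if } V \in \calV\\
      \delta(V)^* & \text{otherwise}
    \end{cases}
    \qquad\qquad
    \mk{t}{g}^* = \begin{cases}
      \tau(t^*) & \text{if } g \in S\\
      t^* & \text{otherwise}
    \end{cases}$$
  For each global variable $y : T$, we declare $y : T^*$ and $y' : \tau(T^*)$.
  This context is invariant under $\tau$.

  We claim that $t : T$ implies $t^* : T^*$. As the definitions of names are
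  global, the translation commutes with substitution for a bound type variable.
  Thus, only the rule for $\mk{t}{g}$ needs to be checked. Let $\varepsilon = 1$
  if $g \in S$, and $\varepsilon = 0$ otherwise. Since $t$ is global,
  $\tau^\varepsilon$ can be applied to the typing of $t^*$. It is hence enough to
  show that $\tau^\varepsilon$ exchanges $(C_g^0)^*$ and $(C_g^1)^*$. The free
  variables of $C_g$ are free in $B$, so they are fixed by $\tau$. Where $C_g$ has
  a name $V$, one of the two types has $V^*$ and the other has $\delta(V)^*$. We
  therefore need
  $$V^* = \tau^\varepsilon(\delta(V)^*).$$
  If $V$ is an $n$-name, this holds because $S$ is an $n$-component, so that
  $V \in \calV$ if and only if $g \in S$. Otherwise $V \notin \calV$, and $X$ is
  not free in $\ex{V}$ by Lemma~\ref{lem:dates}(1). Then $V^* = \delta(V)^*$
  contains neither $X$ nor $X'$, and it is fixed by $\tau$. This proves the claim.

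  Suppose now that $a$ mentions $X$, and let $p = p_S(a)$. By (I3), we have
  $\widetilde{X}^* = \tau^q(X)$ for some $q \in \mathbb{Z}/2\mathbb{Z}$. This $q$
  does not depend on $a$, and it is $0$ if $\calV$ is empty. In $c_a^*$, the
  principal occurrence of $f_a$ has become $\tau^p(f_a)$. Hence
  $c_a^* \approx \tau^p(f_a)$, which gives
  $$\tau^p\bigl((A_a\theta_a)^*\bigr) \leq (A_a\theta'_a)^*.$$
  Both sides are instances of $A_a$. By (I2), the variable $X$ is replaced by
  $\tau^p(X)$ and $\tau^q(X)$ respectively, or else by $\tau^{p+q}(X)$ and $X$.
  As $X$ occurs in $A_a$, Lemma~\ref{lem:rigid} gives $p = q$ in both cases.
\end{proof}

The next lemma states that a zone of $A$ can only be carried by a zone of the
trace that is at least as deep, and that is created at the same time.

\begin{lem}\label{lem:depth}
  Let $b$ be a child of $n$ in $A$, let $S$ be an $n$-component with
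  $p_S(b) = 1$, and let $g$ be a port of minimal level in $S$. Then
  $\dat(g) = n$ and $d(b) \leq d(g)$.
\end{lem}
\begin{proof}
  We reason by induction on $b$, from the leaves. By Lemma~\ref{lem:dates}(4),
  the set $S$ contains a port $h$ of date $n$. If no port of $S$ mentions an
  $n$-name, then $S$ is a singleton and $g = h$. In this case $b$ is not active by
  Lemma~\ref{lem:variables}, and so $d(b) = 0$.

  Otherwise, every port of $S$ mentions an $n$-name. By Lemma~\ref{lem:zone}(1),
  the port $g$ is active and $S \subseteq \zone(g)$. Points (2) and (3) of
  Lemma~\ref{lem:dates} give $n \sqsubseteq \dat(g) \sqsubseteq \dat(h) = n$.
  Since $d(g) \geq 1$, it remains to show $d(b') < d(g)$ for every inner node $b'$
  of $\zone(b)$.

  The parent $n'$ of such a node is a proper descendant of $n$. By
  Lemma~\ref{lem:variables} we have $p_S(b') = 1$, so $p_{S'}(b') = 1$ for some
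  $n'$-component $S' \subseteq S$. The induction hypothesis provides a port
  $g' \in S'$ of date $n'$ with $d(b') \leq d(g')$. This port is in $\zone(g)$,
  and it is an inner node by Lemma~\ref{lem:dates}(3). Hence $d(g') < d(g)$.
\end{proof}

\begin{thm}\label{th:rank}
  For all types $A$ and $B$, if $A \retr B$ then $\rank(A) \leq \rank(B)$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:reduce}, it is enough to prove $\rho(A) \leq \rho(B)$ in the
  setting of Section~\ref{sec:marked}. Let $K_1,\dots,K_m$ be a branch of $A$. We
  choose a top node $b_j$ in each $K_j$, and we call $n_j$ its parent. For
  $j < m$, the node $n_{j+1}$ belongs to $K_j = \zone(b_j)$, and so it is a proper
  descendant of $n_j$.

  Starting from the root block $J_0$ of $\calP$, we will construct blocks
  $J_j \subseteq \down J_{j-1}$ and ports $g_j \in J_j$, for $1 \leq j \leq m$,
  such that
  $$p_{\down J_j}(b_j) = 1, \qquad \dat(g_j) = n_j, \qquad d(K_j) \leq d(g_j).$$
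  By Lemma~\ref{lem:dates}(3), the top ports of $J_j$ will then have a date
  $\sqsubseteq n_j$. In particular, they will not have date $n_{j+1}$.

  We first check that $p_{\down J_{j-1}}(b_j) = 1$. The set $\down J_0$ contains
  all the ports, and its parity at the root of $A$ is $1$, since $x$ is enclosed
  in exactly one mark. For $j = 1$, we thus conclude by applying
  Lemma~\ref{lem:children} repeatedly. For $j > 1$, the set $\down J_{j-1}$ is a
  union of $n_{j-1}$-components. By Lemma~\ref{lem:variables}, its parity is
  constant on $K_{j-1}$, so it is $1$ at $n_j$. By Lemma~\ref{lem:children}, it is
  also $1$ at $b_j$.

  Among the blocks $J \subseteq \down J_{j-1}$ with $p_{\down J}(b_j) = 1$, we
  take for $J_j$ one that is farthest from the root. For each child $J$ of $J_j$
  we have $p_{\down J}(b_j) = 0$, and hence $p_{J_j}(b_j) = 1$. Some
  $n_j$-component contained in $J_j$ therefore has parity $1$ at $b_j$, and
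  Lemma~\ref{lem:depth} provides $g_j$.

  Let now $L_j$ be the block of $B$ containing $\pi(J_j)$. It is not the root
  block, and Lemma~\ref{lem:proj} gives
  $$d(K_j) \leq d(\pi(g_j)) \leq d(L_j).$$
  For $j > 1$, the port $g_j$ lies in $\down J_{j-1}$, and its date prevents it
  from being a top port of $J_{j-1}$. It is thus a proper descendant of a port of
  $J_{j-1}$, and $\pi(g_j)$ is a proper descendant of a node of $L_{j-1}$. There
  are two possibilities. Either $L_j$ is a proper descendant of $L_{j-1}$, or
  $L_j = L_{j-1}$ and $\pi(g_j)$ is an inner node of this block. In the latter
  case, we have $d(K_j) < d(L_j)$.

  Consider a maximal run $L_j = \dots = L_k$ of equal blocks, and let $d$ be their
  depth. The sum $\omega^{d(K_k)} + \dots + \omega^{d(K_{j+1})}$, which may be
  empty, is smaller than $\omega^d$. It is thus absorbed by $\omega^d$, and so
  $$\omega^{d(K_k)} + \dots + \omega^{d(K_{j+1})} + \omega^{d(K_j)} \leq \omega^d.$$
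  The distinct blocks among the $L_j$ form a subsequence of a branch of $B$.
  Summing over the runs, we find that the weight of $K_1,\dots,K_m$ is at most
  $\rho(B)$.
\end{proof}

\section{Definable recursive types}\label{sec:main}

We can now combine the two halves. To make the negative half as strong as
possible, we only ask for case analysis, which any recursor provides.

\begin{defi}
  A \emph{representation} of a signature $\vec{F}_1,\dots,\vec{F}_N$ consists of a
  type $U$, of terms $\m{c}_l : \vec{F}_l(U) \to U$ and, for every type $C$, of a
  term
  $$\m{case}_C : U \to (\vec{F}_1(U) \to C) \to \dots \to (\vec{F}_N(U) \to C) \to C,$$
  in some context, such that
  $\m{case}_C\,(\m{c}_l\,\vec{x})\,\vec{h} \approx h_l\,\vec{x}$ for fresh
  variables $\vec{x}$ and $\vec{h}$. It is \emph{exact} if these terms are closed
  and if $\m{case}_C\,(\m{c}_l\,\vec{x})\,\vec{h} \reds h_l\,\vec{x}$.
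\end{defi}

\begin{thm}\label{th:main}
  For every signature, the following conditions are equivalent.
  \begin{enumerate}
    \item It is strictly positive.
    \item It has an exact representation in System F.
    \item It has a representation in System F.
  \end{enumerate}
  When they hold, the representation can be chosen to have the recursor of
  Theorem~\ref{th:rec}. Similarly, if a type $F$ is strictly positive, then $F(U)$
  embeds in $U$ for some type $U$. If it is not, then $F(U) \retr U$ fails for
  every type $U$.
\end{thm}
\begin{proof}
  The last sentence follows from Lemma~\ref{lem:grow} and Theorem~\ref{th:rank}.
  Condition (1) implies (2) by Theorem~\ref{th:rec}, using functions $h_l$ that
  ignore the results of the recursive calls, and (2) clearly implies (3).

  Assume (3), and fix $l$ and $m$. Let $s = \lambda x_m.\m{c}_l\,\vec{x}$, where the
  other variables of $\vec{x}$ are added to the context. Let
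  $r = \lambda u.\m{case}_{F_{l,m}(U)}\,u\,\vec{h}$, where
  $h_l = \lambda\vec{x}.x_m$ and the other elements of $\vec{h}$ are variables
  added to the context. These terms show $F_{l,m}(U) \retr U$, so $F_{l,m}$ is
  strictly positive.

  Finally, for an exact representation of the signature with one constructor and
  one argument $F$, the same terms $s$ and $r$ embed $F(U)$ in $U$.
\end{proof}

\begin{cor}\label{cor:tlca}
  Positive recursive types are not definable in System F with
  $\beta\eta$-conversion, whether they are presented with $\m{fold}$ and
  $\m{unfold}$ as in \cite{su}, or with the recursor of \cite{mendler}. The type
  $\mu X.\forall Y.(X \to Y) \to Y \to Y$ is a counterexample, in Church style, in
  Curry style, and with Mitchell's subtyping.
\end{cor}
\begin{proof}
  The type $F = \forall Y.(X \to Y) \to Y \to Y$ is positive, but not strictly
  positive. By Theorem~\ref{th:main}, no type $U$ satisfies $F(U) \retr U$, which
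  rules out the first presentation. The second one provides
  $\m{in} : F(U) \to U$ and, for every term
  $t : \forall X.(X \to U) \to (X \to C) \to F(X) \to C$, a term
  $\m{R}\,t : U \to C$ with
  $$\m{R}\,t\,(\m{in}\,x) \approx t\,U\,\m{id}\,(\m{R}\,t)\,x.$$
  We take $C = F(U)$ and
  $t = \Lambda X.\lambda i\,f\,x.\Lambda Y.\lambda g.\,x\,Y\,(g \circ i)$. Then
  $\m{R}\,t\,(\m{in}\,x) \approx x$, which would again give $F(U) \retr U$.
\end{proof}

There is no conflict with Example~\ref{ex:nat}. A retraction of $U$ onto $F(U)$
must store and return an unknown element of the encoded sum $F(U)$, whereas the
constructors of $\mathbb{N}$ know in which case they are.

\begin{cor}\label{cor:cb}
  There are two closed types of System F that embed into each other and are not
  isomorphic.
\end{cor}
\begin{proof}
  For the strictly positive type $F = \forall Y.Y \to X$, the type $U$ of
  Definition~\ref{def:enc} is closed, and $F(U)$ embeds in $U$ by
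  Lemma~\ref{lem:sel}. Conversely, $U$ embeds in $F(U)$ by means of
  $\lambda x.\Lambda Y.\lambda y.x$ and
  $\lambda f.f\,(\forall Z.Z \to Z)\,(\Lambda Z.\m{id})$. Isomorphism in System F
  is the congruence generated by the exchange of two adjacent arguments, the
  exchange of two adjacent quantifiers, and the equation
  $\forall Y.A \to B = A \to \forall Y.B$ for $Y$ not free in $A$
  \cite{bl,dicosmo}. It thus preserves the number of arrows, and $F(U)$ has one
  more than $U$.
\end{proof}

\section{Perspectives and Future Work}

Theorem~\ref{th:main} settles the definability question for System F. Three
related questions remain open.

\subsection*{Higher kinds.}
In System F$_\omega$, a variable of higher kind can be applied to a type that is
more recent than itself. The proof of Lemma~\ref{lem:variables} does not cover
this situation, and we do not know whether all positive recursive types are
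definable in that system.

\subsection*{The retraction order.}
The rank only gives a necessary condition for $A \retr B$. It would be
interesting to know whether this relation is decidable, as it is for simple
types \cite{stirling}. Corollary~\ref{cor:cb} shows that its equivalence classes
are larger than isomorphism classes.

\subsection*{Cost of evaluation.}
The bound of Theorem~\ref{th:rec} counts steps of unrestricted
$\beta\eta$-reduction. An evaluator that does not reduce under binders would
accumulate the conversions that Lemma~\ref{lem:tr} eliminates. Whether System F
has numerals with a constant time predecessor on such a machine is a separate
question.

\end{document}
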